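\documentclass[leqno,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{corstar}[thmstar]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}}
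\newcommand{\val}{\mathrm{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\ol}{\overline}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\begin{center}
\textbf{\LARGE Products of Baumslag-Solitar groups, couplings of their completions and optimal W$^*$-rigidity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We compare two direct products of non-amenable Baumslag-Solitar groups that admit free ergodic pmp actions with stably isomorphic crossed products. With no further assumption, the products have equally many factors and equally many unimodular factors. This yields the measure equivalence classification of finite direct products of Baumslag-Solitar groups. If the canonical subgroup is aperiodic for \emph{one} of the actions, or ergodic for both, then the factors are isomorphic after permutation, up to a sign in the unimodular case. An intermediate assumption gives commensurability of the factors. All three conclusions are optimal. This strengthens theorems of Kida, Houdayer--Raum and Meesschaert. The proof constructs a measurable coupling of relative profinite completions from an isomorphism of II$_1$ factors.
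\end{abstract}

\section*{Introduction and statement of main results}

A free ergodic probability measure preserving (pmp) action $\Gamma\acts(X,\mu)$ of a countable group gives rise to an orbit equivalence relation and to a II$_1$ factor $L^\infty(X)\rtimes\Gamma$. Stably orbit equivalent (SOE) actions have stably isomorphic factors, and two groups admit SOE actions exactly when they are measure equivalent \cite{Fu99}. We study how much these objects remember about direct products of the \emph{Baumslag-Solitar groups}
\[
\BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle .
\]
The non-amenable ones are parametrised by $2\le|m|\le n$. We call $\BS(m,n)$ \emph{unimodular} if $|m|=n$.

Recall that an action is \emph{aperiodic} if all finite index subgroups act ergodically. Kida \cite{Ki14} proved that the parameters $(m,n)$, with $m\nmid n$, are an SOE invariant among the actions for which $\langle a\rangle$ is aperiodic. Houdayer and Raum \cite[Theorem A]{HR13} extended this to direct products of arbitrary non-amenable Baumslag-Solitar groups, leaving the sign of $m$ undetermined in the unimodular case. For a single factor, Meesschaert \cite{Me15} replaced SOE by stable isomorphism of the crossed products. All three theorems require aperiodicity for \emph{both} actions. Some hypothesis is needed: Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{GPTTW26} recently proved that all non-amenable non-unimodular Baumslag-Solitar groups are measure equivalent.

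Our main result applies to crossed products by arbitrary free ergodic actions of direct products, and it describes the passage from this flexibility to rigidity. The following notation is fixed throughout.
\begin{itemize}
\item $\Gamma=\Gamma_0\times\Gamma_1\times\dots\times\Gamma_k$, where $k\ge1$, the countable group $\Gamma_0$ is amenable (possibly trivial), and $\Gamma_i=\BS(m_i,n_i)=\langle a_i,t_i\rangle$ with $2\le|m_i|\le n_i$ for $i\geq 1$.
\item $\Lambda=\Lambda_0\times\Lambda_1\times\dots\times\Lambda_l$ is of the same form, with $\Lambda_j=\BS(p_j,q_j)=\langle b_j,s_j\rangle$.
\item $A=\Gamma_0\times\prod_i\langle a_i\rangle$ and $B=\Lambda_0\times\prod_j\langle b_j\rangle$ are the \emph{canonical subgroups}.
\item For $r\in\ZZ$, the subgroup $\Gamma(i,r)\le\Gamma$ is obtained by replacing the factor $\Gamma_i$ by $\langle a_i^r\rangle$ and keeping all other factors. We define $\Lambda(j,r)$ likewise.
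\end{itemize}

\begin{thmstar}\label{thm:A}
Let $\Gamma\acts(X,\mu)$ and $\Lambda\acts(Y,\eta)$ be free ergodic pmp actions such that $L^\infty(X)\rtimes\Gamma$ and $L^\infty(Y)\rtimes\Lambda$ are stably isomorphic. Then $k=l$, and there is $\sigma\in\Sym(k)$ such that the following hold for every $i$ and $j=\sigma(i)$.
\begin{enumerate}
\item $\Gamma_i$ is unimodular if and only if $\Lambda_j$ is unimodular.
\item If $\Gamma(i,1)\acts X$ has finitely many ergodic components, then $\Gamma_i$ and $\Lambda_j$ are abstractly commensurable.
\item If $\Gamma(i,m_i)\acts X$ is ergodic, or if both $\Gamma(i,1)\acts X$ and $\Lambda(j,1)\acts Y$ are ergodic, then
\begin{equation}\tag{$*$}\label{eq:star}
|m_i|=n_i=|p_j|=q_j\qquad\text{or}\qquad(m_i,n_i)=(p_j,q_j).
\end{equation}
\end{enumerate}
\end{thmstar}

The group $\Gamma(i,1)$ contains $A$, and $\Gamma(i,m_i)$ contains a finite index subgroup of $A$. So \eqref{eq:star}, which is the conclusion of \cite[Theorem A]{HR13}, holds for all $i$ in each of the following cases:
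\begin{itemize}
\item $A\acts X$ is aperiodic, for instance because $\Gamma\acts X$ is mixing, and $\Lambda\acts Y$ is arbitrary;
\item $A\acts X$ and $B\acts Y$ are ergodic;
\item $\Gamma\acts X$ is irreducible in the sense of \cite{MS06}, that is, every $\Gamma(i,0)$ is ergodic, and $\Lambda\acts Y$ is arbitrary.
\end{itemize}
The commensurability classes appearing in (2) are listed in \cite{CKZ21}. None of the three conclusions can be improved, even for orbit equivalence.

\begin{thmstar}\label{thm:B}
Assume that $k=l$ and that $\Gamma_0$ and $\Lambda_0$ are trivial.
\begin{enumerate}
\item If for every $i$ the groups $\Gamma_i,\Lambda_i$ are both unimodular or both non-unimodular, then $\Gamma$ and $\Lambda$ admit SOE free ergodic pmp actions.
\item If $\Gamma_i$ and $\Lambda_i$ are abstractly commensurable for every $i$, then these actions can be chosen so that $A$ and $B$ have finitely many ergodic components.
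\item If \eqref{eq:star} holds for every $i=j$, then they can be chosen orbit equivalent, with $A$ and $B$ weakly mixing.
\end{enumerate}
\end{thmstar}

Part (1) is an immediate consequence of \cite{GPTTW26}, and part (2) is elementary. Part (3) shows that the sign ambiguity in \cite{HR13,Me15} really occurs. Moreover, ergodicity of $A$ alone does not imply \eqref{eq:star}; see Remark \ref{rem:example}. Combining Theorem \ref{thm:A} with \cite{GPTTW26} extends their classification to products.

\begin{corstar}\label{cor:C}
For two finite direct products of Baumslag-Solitar groups, the following are equivalent.
\begin{enumerate}
\item They are measure equivalent.
\item They admit free ergodic pmp actions with stably isomorphic crossed products.
\item They have the same number of non-amenable unimodular factors and the same number of non-amenable non-unimodular factors.
\end{enumerate}
\end{corstar}

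As in \cite{HR13}, the key object is the \emph{relative profinite completion} $\rG(m,n)$, the closure of $\BS(m,n)$ in the automorphism group of its Bass-Serre tree. Without aperiodicity this group is no longer an invariant. We replace it by a pmp action $\rG(m_i,n_i)\acts Z_i$, where $Z_i$ is the largest quotient of $X$ on which $\Gamma$ acts through a continuous action of $\rG(m_i,n_i)$. Define $\rG(p_j,q_j)\acts W_j$ from $Y$ in the same way.

\begin{thmstar}\label{thm:D}
Under the assumptions of Theorem \ref{thm:A}, we have $k=l$ and there is $\sigma\in\Sym(k)$ such that for every $i$ and $j=\sigma(i)$, the actions $\rG(m_i,n_i)\acts Z_i$ and $\rG(p_j,q_j)\acts W_j$ admit a coupling in the sense of Definition \ref{def:coupling}.
\end{thmstar}

The proof of Theorem \ref{thm:A} has three parts. In Section \ref{sec:completions} we show that a coupling forces conclusions (1)--(3). Section \ref{sec:coupling} contains the main new construction. If $L^\infty(X)\rtimes\Gamma(i,1)$ and $L^\infty(Y)\rtimes\Lambda(j,1)$ intertwine into each other, we build a von Neumann algebra with commuting actions of the two completions, and we use the Bass-Serre tree to prove that it is abelian. Its spectrum is the coupling. No uniqueness of Cartan subalgebras is needed. In Section \ref{sec:rigidity} we obtain the required intertwinings from a theorem of Vaes \cite{Va14}, following the way it is used in \cite{MV14,Me15}. Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:optimal}.

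\section{Preliminaries}\label{sec:prelim}

\subsection{Baumslag-Solitar groups and their completions}\label{sec:BS}

Let $2\le|m|\le n$. The Bass-Serre tree $T$ of $\BS(m,n)$ has vertex set $V=\BS(m,n)/\langle a\rangle$, base vertex $o=\langle a\rangle$ and oriented edge set $\BS(m,n)/\langle a^m\rangle$; see \cite{Se80}. Each vertex has $|m|$ outgoing and $n$ incoming edges, and its stabiliser is transitive on both sets. Put $\ol T=V\cup\partial T$. Let $G=\rG(m,n)\le\Aut(T)$, and let $K=\ol{\langle a\rangle}$ be the stabiliser of $o$ in $G$. We use the following facts.

\medskip
(T1) Every edge lies on the axis of a conjugate of $t$. The axes of $t$ and $ata^{-1}$ meet only in $o$, so $\partial T$ carries no $G$-invariant probability measure.

\medskip
(T2) A non-empty finite subset of $V$ determines a vertex, $G$-equivariantly: take its circumcentre, or the source of the edge whose midpoint is the circumcentre. Hence compact subgroups of $G$ fix a vertex. Likewise, a measure $\nu\in\Prob(\ol T)$ that is not concentrated on at most two points of $\partial T$ determines a vertex, in a Borel and equivariant way. Indeed, consider $\nu|_V$ if it is non-zero. Otherwise, restrict $\nu^{\otimes3}$ to triples of distinct ends and push it forward by the median map. In both cases we get a non-zero finite measure on $V$, whose points of maximal mass form a finite set.

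\medskip
(T3) Let $S$ be the set of primes $\ell$ at which the valuations $\val_\ell(m)$ and $\val_\ell(n)$ differ. Then
\[
K\cong\prod_{\ell\notin S}\ZZ/\ell^{\val_\ell(m)}\ZZ\ \times\ \prod_{\ell\in S}\ZZ_\ell .
\]
See \cite[Proposition 8.1]{EW13}, or the formula for the $\langle a\rangle$-orbits on $V$ in \cite[Section 2]{Ki14}. If $|m|=n$, then $G\cong\ZZ/n\ZZ*\ZZ$ is discrete. Otherwise $G$ is not discrete and $\BS(m,n)$ embeds in $G$.

\medskip
(T4) Define $\delta:\BS(m,n)\to\QQ^\times$ by $\delta(a)=1$ and $\delta(t)=n/m$. Then $\gamma a^r\gamma^{-1}=a^{\delta(\gamma)r}$ for all sufficiently divisible $r$. If $|m|<n$, then $\delta$ extends continuously to $G$ and is trivial on $K$. Near the identity, conjugation by $g\in G$ is multiplication by $\delta(g)$ in $\prod_{\ell\in S}\ZZ_\ell$. In particular $G$ is not unimodular. Moreover, $\delta(g)=r/s$ if and only if $gx^sg^{-1}=x^r$ for all $x$ near the identity. So every isomorphism between open subgroups of two non-discrete completions preserves $\delta$.

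\medskip
Isomorphisms of topological groups are always assumed to be homeomorphisms.

\subsection{Periodic quotients and couplings}\label{sec:periodic}

We identify continuous actions of locally compact second countable (lcsc) groups on separable abelian von Neumann algebras with non-singular actions on standard measure spaces, and we discard null sets freely; see \cite[Appendix B]{Zi84}.

Let $\rho:\Gamma\to G=\rG(m_i,n_i)$ be the natural homomorphism, which has dense image. For a compact open subgroup $U\le G$, put $\Gamma_U=\rho^{-1}(U)$. Thus $\Gamma_K=\Gamma(i,1)$. Given $\Gamma\acts(X,\mu)$, let $L^\infty(Z_i)$ be the weak closure of $\bigcup_UL^\infty(X)^{\Gamma_U}$. The action of $\Gamma$ on this algebra extends to a continuous pmp action $G\acts Z_i$, and $L^\infty(Z_i)^U=L^\infty(X)^{\Gamma_U}$. We call $Z_i$ the \emph{periodic quotient} of $X$. It is ergodic if $X$ is.

The next definition describes measure equivalence of possibly non-unimodular groups, as studied in \cite{KKR21}, with the two quotient actions prescribed.

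\begin{definition}\label{def:coupling}
A \emph{coupling} between pmp actions $G\acts Z$ and $H\acts W$ of lcsc groups is a non-singular action $G\times H\acts\Omega$ together with
\begin{itemize}
\item an isomorphism of $G$-spaces $\Omega\cong G\times W$ such that the projection $\Omega\to W$ is $H$-equivariant, and
\item an isomorphism of $H$-spaces $\Omega\cong H\times Z$ such that the projection $\Omega\to Z$ is $G$-equivariant.
\end{itemize}
Here $G$ acts on $G\times W$, and $H$ on $H\times Z$, by left translation of the first coordinate, and these spaces carry the product measure classes.
\end{definition}

\subsection{Intertwining and relative amenability}\label{sec:intertwining}

Let $(M,\tau)$ be a II$_1$ factor, and let $P\subset pMp$ and $Q\subset qMq$ be von Neumann subalgebras. Following Popa \cite{Po06}, we write $P\prec Q$ if $pL^2(M)q$ contains a non-zero $P$-$Q$-subbimodule of finite right dimension. We write $P\prec^sQ$ if $Pp'\prec Q$ for all non-zero projections $p'\in P'\cap pMp$. These relations are insensitive to amplifications. By \cite[Lemma 2.4]{DHI19}, the relation $\prec^s$ is transitive, and if $P\not\prec^sQ$, then $Pz\not\prec Q$ for some non-zero projection $z\in\cN_{pMp}(P)'\cap pMp$.

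Put $M=L^\infty(X)\rtimes\Gamma$ and $\Mt=L^\infty(Y)\rtimes\Lambda$, with canonical unitaries $u_\gamma$ and $\ut_\lambda$. For subgroups $\Sigma\le\Gamma$ and $\Theta\le\Lambda$, put $M_\Sigma=L^\infty(X)\rtimes\Sigma$ and $\Mt_\Theta=L^\infty(Y)\rtimes\Theta$. By Popa's criterion, $M_\Delta\not\prec M_\Sigma$ if $\Delta$ contains a sequence that eventually leaves $F\Sigma F$ for every finite $F\subset\Gamma$.

By \cite[Lemma 2.5]{Va13}, we have $P\prec^sM_\Sigma$ if and only if the unit ball of $P$ can be approximated, uniformly in $\|\cdot\|_2$, by elements with Fourier support in sets $F\Sigma F$ with $F$ finite. Each set $F\,\Gamma(i,1)F$ is a finite union of left cosets of $\Gamma(i,1)$, and $\bigcap_i\Gamma(i,1)=A$. Therefore
\begin{equation}\label{eq:intersection}
P\prec^sM_{\Gamma(i,1)}\ \text{ for all } i\quad\Longrightarrow\quad P\prec^sM_A .
\end{equation}

\begin{lemma}\label{lem:span}
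Assume that $\Mt=pMp$, and let $\Theta\le\Lambda$ and $\Sigma\le\Gamma$ be commensurated subgroups. Suppose that $pL^2(M)$ contains a non-zero $\Mt_\Theta$-$M_\Sigma$-subbimodule $\cH$ of finite right dimension. Then for every $\Theta'\le\Lambda$ commensurate with $\Theta$, the $\Mt_{\Theta'}$-$M_\Sigma$-subbimodules of finite right dimension span a dense subspace of $pL^2(M)$. In particular $\Mt_{\Theta'}\prec^sM_\Sigma$. The same holds for subbimodules of finite left and right dimension.
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda$ and $\gamma\in\Gamma$. Write $\Theta'\lambda\Theta=\bigcup_r\lambda_r\Theta$ and $\Sigma\gamma\Sigma=\bigcup_s\Sigma\gamma_s$ as finite unions. The closed span of the spaces $\ut_{\lambda_r}\cH u_{\gamma_s}$ is an $\Mt_{\Theta'}$-$M_\Sigma$-bimodule. Each of these spaces has finite right dimension over $M_{\Sigma''}$, where $\Sigma''=\Sigma\cap\bigcap_s\gamma_s^{-1}\Sigma\gamma_s$ has finite index in $\Sigma$. So their span has finite right dimension over $M_\Sigma$. Left dimensions are treated symmetrically. As $\lambda$ and $\gamma$ vary, these bimodules span a non-zero $\Mt$-$M$-subbimodule of the irreducible bimodule $pL^2(M)$.
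\end{proof}

A subalgebra $P\subset pMp$ is \emph{amenable relative to} $N\subset M$ if $p\langle M,e_N\rangle p$ admits a $P$-central state that restricts to the normalised trace on $pMp$ \cite{OP10}. This is automatic if $P$ is amenable.

\begin{theorem}[{\cite[Theorem 4.1]{Va14}}]\label{thm:vaes}
Let $M=\mathrm{HNN}(N,D,\theta)$ be a tracial HNN-extension, and let $P\subset pMp$ be amenable relative to $N$. Then $P\prec D$, or $\cN_{pMp}(P)''\prec N$, or $\cN_{pMp}(P)''$ is amenable relative to $D$.
\end{theorem}

In particular, $P\prec N$ or $\cN_{pMp}(P)''$ is amenable relative to $N$. We will apply this to the decomposition $M=\mathrm{HNN}(M_{\Gamma(i,1)},M_{\Gamma(i,m_i)},\Ad u_{t_i})$.

\section{Couplings of relative profinite completions}\label{sec:completions}

In this section $G=\rG(m,n)$ and $H=\rG(p,q)$, with $2\le|m|\le n$ and $2\le|p|\le q$. Their trees are $T$ and $T'$, and the stabilisers of the base vertices are $K\le G$ and $L\le H$.

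\begin{lemma}\label{lem:covolume}
If $G_0\le G$ is closed and $G/G_0$ carries an invariant probability measure, then $G_0$ is open and has finite index.
\end{lemma}

\begin{proof}
It suffices to show that $G_0$ is open, so assume that $|m|<n$. Since $\delta(G)$ is infinite cyclic, there is $g\in G_0$ with $\delta(g)\ne1$. Then $|\delta(g)|_\ell$ is a non-trivial power of $\ell$ for every $\ell\in S$. The intersection of $G_0$ with $\prod_{\ell\in S}\ZZ_\ell\le K$ is an open subgroup of $\prod_{\ell\in S_0}\ZZ_\ell$ for some $S_0\subset S$. Conjugation by $g$ scales the Haar measure of $G$ by $\prod_{\ell\in S}|\delta(g)|_\ell$, and that of $G_0$ by $\prod_{\ell\in S_0}|\delta(g)|_\ell$. These numbers agree because $G/G_0$ has an invariant measure. Hence $S_0=S$.
\end{proof}

\begin{proposition}\label{prop:commensurable}
If $G$ and $H$ have isomorphic open subgroups $G_0\cong H_0$ of finite index, then $\BS(m,n)$ and $\BS(p,q)$ are abstractly commensurable.
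\end{proposition}

\begin{proof}
If $G$ is discrete, then so is $H$, and both groups are commensurable with $\FF_2\times\ZZ$. Otherwise, by (T4), we may pass to subgroups of index at most two and assume that $\delta>0$ on $G_0$ and $H_0$.

Let a group $D$ act cocompactly and without inversions on a locally finite tree $T_1$. Denote by $\mathbf B(D,T_1)$ the fundamental group of the graph of infinite cyclic groups on $D\backslash T_1$ in which the group of an edge $e$ embeds in the group of an endpoint $v$ by multiplication by $[D_v:D_e]$.

The finite index subgroup $\Gamma'=\BS(m,n)\cap G_0$ is dense in $G_0$. So it has the same quotient graph and the same indices as $G_0$. Call an elliptic element of $\Gamma'$ \emph{positive} if some positive power of it is a positive power of $a$. Every vertex or edge stabiliser in $\Gamma'$ has exactly one positive generator, and conjugation in $\Gamma'$ preserves positivity since $\delta>0$. Hence $\Gamma'\cong\mathbf B(G_0,T)$. Likewise $\BS(p,q)\cap H_0\cong\mathbf B(H_0,T')$. Identifying $D=G_0=H_0$, it remains to prove that $\mathbf B(D,T)\cong\mathbf B(D,T')$.

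The $D$-trees $T$ and $T'$ are cocompact and have no leaves, so they are minimal. In both, the elliptic subgroups are the relatively compact ones. By Forester's theorem \cite[Theorem 1.1]{Fo02}, two cocompact $D$-trees with the same elliptic subgroups are joined by finitely many collapse moves and their inverses. A \emph{collapse move} contracts the orbit of an edge $e$ whose endpoints $v,w$ lie in different orbits and satisfy $D_e=D_v$. On the minimal subtrees it induces an isomorphism or a collapse move. So we may assume that all trees in the sequence are minimal.

Then $v$ has an edge other than $e$. This edge survives the collapse, and its stabiliser is contained in $D_e$. So if the collapsed tree is locally finite, then $[D_w:D_e]<\infty$ and the original tree is locally finite. The converse is clear. Thus all trees in the sequence are locally finite. Finally, the move multiplies the indices at $v$ of the remaining edges by $[D_w:D_e]$. This is exactly the effect of eliminating the generator at $v$ from the presentation of $\mathbf B$. So $\mathbf B$ does not change.
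\end{proof}

The invariant $\iota$ in the next proof is adapted from \cite[Section 2]{HR13}.

\begin{proposition}\label{prop:classification}
Let $G_0\le G$ and $H_0\le H$ be isomorphic open subgroups of finite index.
\begin{enumerate}
\item If $G_0K=G$, then $f=[G:G_0]$ divides $m$ and $n$.
\item If $G_0K=G$ and $H_0L=H$, then $|m|=n=|p|=q$ or $(m,n)=(p,q)$.
\item If $G_0=G$, then $H_0L=H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The element $a$ acts on $G/G_0\cong K/(K\cap G_0)$ as an $f$-cycle. Since $a^m$ and $a^n$ are conjugate, they have equally many orbits, that is, $\gcd(f,m)=\gcd(f,n)$. For $\ell\in S$ this forces $\val_\ell(f)\le\min(\val_\ell(m),\val_\ell(n))$. For $\ell\notin S$ the same inequality follows from (T3).

(2) The group $G_0$ is vertex transitive, and $G_0\cap K=\ol{\langle a^f\rangle}$. By (1), a vertex stabiliser in $G_0$ has $f$ orbits of size $|m|/f$ on the outgoing edges, and $f$ orbits of size $n/f$ on the incoming edges. So $G_0\backslash T$ consists of one vertex and $f$ loops. By Bass-Serre theory and (T2), the quotient of $G_0$ by the subgroup generated by its compact subgroups is free of rank $f$. Thus $f$ is an invariant of $G_0$.

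Let $\iota(G_0)$ be the minimum of $[U:U\cap gUg^{-1}]$ over all maximal compact subgroups $U\le G_0$ and all $g\in G_0\setminus U$. Put $\iota(G_0)=1$ if there is no maximal compact subgroup. We claim that $\iota(G_0)=|m|/f$.
\begin{itemize}
\item If $f<|m|$, a vertex stabiliser fixes no other vertex. So the vertex stabilisers are exactly the maximal compact subgroups. If $U$ is the stabiliser of $v$, the index above is the size of the $U$-orbit of $gv$. It is at least the size of the $U$-orbit of the first edge of $[v,gv]$, and the value $|m|/f$ is attained at a neighbour of $v$.
\item If $f=|m|<n$, every vertex stabiliser is properly contained in the stabiliser of a neighbour. So there is no maximal compact subgroup.
\item If $f=|m|=n$, the group $G_0$ is discrete and free.
\end{itemize}
This proves the claim. Hence $|m|=f\,\iota(G_0)=|p|$. If $G_0$ is discrete, then $|m|=n$ and $|p|=q$. Otherwise (T4) gives $\langle n/m\rangle=\delta(G_0)=\delta(H_0)=\langle q/p\rangle$ in $\QQ^\times$. Both generators have absolute value greater than one, so $n/m=q/p$. Therefore $n=q$ and $m=p$.

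(3) The quotient of $H_0\cong G$ by the subgroup generated by its compact subgroups is $\ZZ$. So the finite graph $H_0\backslash T'$ has as many edges as vertices. Each of its vertices has an outgoing and an incoming edge, hence exactly one of each. Thus every vertex stabiliser in $H_0$ is transitive on the $|p|\ge2$ outgoing edges and on the $q\ge2$ incoming edges, and it fixes no other vertex. It follows that the vertices of $H_0\backslash T'$ correspond bijectively to the conjugacy classes of maximal compact subgroups of $H_0$. The group $G$ has only one such class. So $H_0$ is vertex transitive.
\end{proof}

\begin{theorem}\label{thm:couplings}
Assume that the ergodic pmp actions $G\acts Z$ and $H\acts W$ admit a coupling.
\begin{enumerate}
\item We have $|m|=n$ if and only if $|p|=q$.
\item If $K\acts Z$ has finitely many ergodic components, then $\BS(m,n)$ and $\BS(p,q)$ are abstractly commensurable.
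\item If $\langle a^m\rangle\acts Z$ is ergodic, or if $K\acts Z$ and $L\acts W$ are both ergodic, then $|m|=n=|p|=q$ or $(m,n)=(p,q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be a coupling. In the coordinates $G\times W$, the group $H$ acts on the first coordinate by right translations depending on the second. The symmetric statement holds for $H\times Z$.

(1) This is a case of the invariance of unimodularity under measure equivalence \cite{KKR21}; we recall the argument. Assume that $G$ is discrete. The product $\nu_1$ of the counting measure with the measure of $W$ is $(G\times H)$-invariant. The product $\nu_2$ of a right Haar measure of $H$ with the measure of $Z$ is $G$-invariant, and $h\in H$ scales it by $\Delta(h)$, where $\Delta$ is the modular function of $H$ or its inverse. So $\mathrm d\nu_2/\mathrm d\nu_1$ is a positive finite function on $W$ that each $h\in H$ multiplies by $\Delta(h)^{\pm1}$. Since $H\acts W$ is pmp, $\Delta=1$. Hence $|p|=q$ by (T4). The converse follows by symmetry.

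(2) The ergodic components of an action of a compact group are its orbits. So $Z$ contains a non-null $G$-orbit, and $Z=G/G_0$ by ergodicity. Then $\Omega$ is a single $(G\times H)$-orbit, and hence $W=H/H_0$. Both $G$ and $H$ act freely on $\Omega$. So the stabiliser in $G\times H$ of a point of $\Omega$ projects bijectively onto conjugates of $G_0$ and of $H_0$. By the open mapping theorem, $G_0\cong H_0$. Now apply Lemma \ref{lem:covolume} to both subgroups, and then Proposition \ref{prop:commensurable}.

(3) In both cases $K\acts Z$ is ergodic, so the proof of (2) applies and $G_0K=G$. If $L\acts W$ is ergodic, then $H_0L=H$. If $\langle a^m\rangle\acts Z$ is ergodic, then $G_0=G$, because $a^m$ acts trivially on $G/G_0$ by Proposition \ref{prop:classification}(1). Then $H_0L=H$ by Proposition \ref{prop:classification}(3). We conclude by Proposition \ref{prop:classification}(2).
\end{proof}

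\section{A coupling associated with two intertwined subalgebras}\label{sec:coupling}

Throughout this section, the actions $\Gamma\acts X$ and $\Lambda\acts Y$ are free, ergodic and pmp, and $\Mt=pMp$ for a projection $p\in M$. Fix $i$ and $j$. Write $G=\rG(m_i,n_i)$, $H=\rG(p_j,q_j)$, $Z=Z_i$ and $W=W_j$. Keep the notation $T$, $T'$, $K$, $L$ of Section \ref{sec:completions}. Put $N=M_{\Gamma(i,1)}$. For a compact open subgroup $U\le H$, put $Q_U=\Mt_{\Lambda_U}$, so that $Q_L=\Mt_{\Lambda(j,1)}$.

\begin{theorem}\label{thm:construction}
If $Q_L\prec N$ and $N\prec Q_L$, then $G\acts Z$ and $H\acts W$ admit a coupling.
\end{theorem}

\subsection{Proper actions from the boundary of the tree}

The first half of the following proof is the boundary argument of Adams \cite{Ad94}, which is also used in \cite{Ki14,HR13}.

\begin{lemma}\label{lem:proper}
Let $G\times H\acts\Omega$ be an ergodic non-singular action such that $L^\infty(\Omega)^H$ has a faithful normal $G$-invariant state. Suppose that there is a $G$-equivariant map from a non-null $G$-invariant subset of $\Omega$ to $\Prob(\ol T)$. Then there is a $G$-equivariant map $\Omega\to G$.
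\end{lemma}

\begin{proof}
Let $(h_r)_{r\ge1}$ enumerate a countable dense subgroup of $H$. By ergodicity, the translates of the given subset by the $h_r$ cover $\Omega$. Gluing the translated maps, we get a $G$-equivariant map $\nu:\Omega\to\Prob(\ol T)$. Put $\nu'(\omega)=\sum_r2^{-r}\nu(h_r\omega)$. The support of $\nu'(\omega)$ is an $H$-invariant and $G$-equivariant function of $\omega$.

The set where this support consists of one or two points of $\partial T$ is null or conull. If it were conull, we could integrate the uniform measure on the support against the invariant state. This would give a $G$-invariant probability measure on $\partial T$, contradicting (T1). So (T2) provides a $G$-equivariant map $\varphi:\Omega\to V$.

Let $F(\omega)$ be the convex hull of $\{\varphi(h_r\omega)\mid r\ge1\}$. It is an $H$-invariant and $G$-equivariant function of $\omega$. So its law under the state is a $G$-invariant probability measure on the non-empty subtrees of $T$. Let $v,w$ be adjacent vertices, and let $g\in G$ be hyperbolic with both of them on its axis. By Poincar\'e recurrence, almost every subtree that contains $v$ contains $g^rv$ for infinitely many positive and infinitely many negative $r$. Hence it contains $w$. Therefore $F(\omega)=T$ almost everywhere.

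Thus $\omega\mapsto(\varphi(h_r\omega))_r$ maps $\Omega$ equivariantly into the Borel set $E\subset V^{\NN}$ of sequences with convex hull $T$. The action $G\acts V^{\NN}$ is proper, so its orbits are closed and admit a Borel transversal \cite[Theorem 12.16]{Ke95}. The action on $E$ is free. Hence there is an equivariant Borel map $E\to G$.
\end{proof}

\subsection{Finiteness of relative commutants}

Let $\Gamma$ act on $X\times G$ by $\gamma(x,g)=(\gamma x,\rho(\gamma)g)$, and put
\[
P=L^\infty(X\times G)\rtimes\Gamma\supset M .
\]
Define an action $\alpha$ of $G$ on $P$ by $(\alpha_gF)(x,g')=F(x,g'g)$ and $\alpha_g(u_\gamma)=u_\gamma$. Let $\Tr$ be the trace on $P$ given by $\mu$ and the left Haar measure for which $K$ has mass one. Each $\alpha_g$ multiplies $\Tr$ by a constant. Comparing Fourier coefficients, we get
\[
P^G=M,\qquad P^K=L^\infty(X\times G/K)\rtimes\Gamma=\langle M,e_N\rangle ,
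\]
where $e_N=1_{X\times K}$, and $\Tr$ restricts to the canonical trace of $\langle M,e_N\rangle$.

By freeness, $L^\infty(X)'\cap P=L^\infty(X\times G)$. In particular, \emph{$N'\cap P$ is abelian}. Moreover, we have a $G$-equivariant isomorphism
\begin{equation}\label{eq:commutant}
M'\cap P=L^\infty(X\times G)^\Gamma\cong L^\infty(Z).
\end{equation}
Indeed, let $\pi:X\to Z$ be the quotient map, and send $\phi\in L^\infty(Z)$ to the function $(x,g)\mapsto\phi(g^{-1}\pi(x))$. This is an equivariant embedding. For a compact open $U\le G$, a $\Gamma$-invariant function on $X\times G/U$ is determined by its restriction to $X\times\{U\}$, which lies in $L^\infty(X)^{\Gamma_U}$. So the embedding is onto.

From now on we assume the hypotheses of Theorem \ref{thm:construction}. Call a bimodule \emph{bifinite} if its left and right dimensions are finite. By Lemma \ref{lem:span}, the $Q_L$-$N$-subbimodules of finite right dimension span $pL^2(M)$. Since $N\prec Q_L$, there is also a non-zero $Q_L$-$N$-subbimodule of finite left dimension. It has a non-zero orthogonal projection to one of the former, and polar decomposition gives a non-zero bifinite subbimodule. Applying Lemma \ref{lem:span} again, we see that
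\begin{equation}\label{eq:bifinite}
\text{the bifinite $Q_U$-$N$-subbimodules span $pL^2(M)$, for every compact open $U\le H$.}
\end{equation}

\begin{lemma}\label{lem:frames}
Put $Q=Q_U$. Every non-zero bifinite $Q$-$N$-subbimodule of $pL^2(M)$ contains a non-zero subbimodule $\cH$ for which there are finitely many $x_r,y_s\in\cH\cap M$ with
\begin{equation}\label{eq:frames}
\xi=\sum_rx_rE_N(x_r^*\xi)=\sum_sE_Q(\xi y_s^*)y_s\qquad\text{for all }\xi\in\cH .
\end{equation}
\end{lemma}

\begin{proof}
Cutting by central projections of $Q$ and $N$ close to the unit, we make the bimodule finitely generated on both sides. Then \eqref{eq:frames} holds for suitable $x_r,y_s\in\cH$. For $b\in Q$ and $c\in N$ we get
\begin{equation}\label{eq:commute}
bx_r=\sum_{r'}x_{r'}E_N(x_{r'}^*bx_r),\qquad y_sc=\sum_{s'}E_Q(y_scy_{s'}^*)y_{s'} .
\end{equation}
These identities and their adjoints show that the elements $\sum_rx_rx_r^*$ and $\sum_sy_s^*y_s$ of $L^1(M)$ commute with $Q$ and $N$, respectively. By freeness, $Q'\cap pMp=\cZ(Q)$ and $N'\cap M=\cZ(N)$. So we can cut $\cH$ and all $x_r,y_s$ on the left and right by spectral projections of these two elements. This preserves \eqref{eq:frames} and makes the $x_r,y_s$ bounded. If the projections are close to the unit, the bimodule stays non-zero.
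\end{proof}

\begin{proposition}\label{prop:finite}
For every compact open $U\le H$, the von Neumann algebra $C_U=Q_U'\cap pPp$ is finite.
\end{proposition}

\begin{proof}
Write $Q=Q_U$ and $C=C_U$. Suppose that the maximal properly infinite central projection $z_0$ of $C$ is non-zero. It is $\alpha$-invariant, so $z_0\in Q'\cap pMp=\cZ(Q)$. By \eqref{eq:bifinite} and Lemma \ref{lem:frames}, there is a non-zero subbimodule $\cH\subset z_0L^2(M)$ with elements $x_r,y_s$ as in \eqref{eq:frames}. By \eqref{eq:commute}, the formulae
\[
\Phi(c)=\sum_sy_s^*cy_s,\qquad\Psi(c)=\sum_rx_rcx_r^*
\]
define completely positive maps $\Phi:C\to N'\cap P$ and $\Psi:N'\cap P\to C$. The element $z=\Psi(1)$ is non-zero and lies in $\cZ(Q)z_0\subset\cZ(C)$.

Put $b_{rs}=E_Q(x_ry_s^*)\in Q$, so that $z=\sum_{r,s}b_{rs}y_sx_r^*$. Let $d\ge1$, and apply all maps entrywise to $d\times d$ matrices. For $c\in\mathrm M_d(C)$ we have $cz=\sum_{r,s}b_{rs}\,c\,y_sx_r^*$. Hence
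\begin{equation}\label{eq:domination}
z^2c^*c\le\kappa\,\Psi(\Phi(c^*c)),\qquad\text{where }\kappa=\Bigl\|\sum_{r,s}b_{rs}b_{rs}^*\Bigr\| .
\end{equation}
Take $\varepsilon>0$ with $z_1=1_{[\varepsilon,\infty)}(z)\ne0$. Since $Cz_1$ is properly infinite, it contains matrix units $(e_{uv})_{1\le u,v\le d}$. The matrix $[e_{uv}]$ is positive of norm $d$, whereas its transpose $[e_{vu}]$ has norm one. Transposition is isometric on matrices over the abelian algebra $N'\cap P$. Therefore
\[
\|[\Phi(e_{uv})]\|=\|[\Phi(e_{vu})]\|\le\|\Phi(p)\| .
\]
Now \eqref{eq:domination} gives $\varepsilon^2d\le\kappa\|z\|\,\|\Phi(p)\|$. This is absurd for large $d$.
\end{proof}

\subsection{Construction of the coupling}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
The algebras $C_U$ increase as $U$ decreases. Let $\cC\subset pPp$ be the weak closure of their union.

\medskip
\emph{Step 1: the two actions.} The action $\alpha$ preserves every $C_U$, hence also $\cC$. The projection onto a bifinite $Q_U$-$N$-subbimodule lies in $Q_U'\cap p\langle M,e_N\rangle p\subset C_U$ and has finite trace. So by \eqref{eq:bifinite}, $\Tr$ is semifinite on every $C_U$. Consequently it is semifinite on $\cC$, and $\bigcup_UL^2(C_U)$ is dense in $L^2(\cC)$.

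Conjugation by $\ut_\lambda$ preserves $\Tr$, permutes the algebras $C_U$, and is trivial on $C_U$ if $\lambda\in\Lambda_U$. So the resulting unitary representation of $\Lambda$ on $L^2(\cC)$ comes from a continuous representation of $H$. This gives a continuous action of $H$ on $\cC$, and it commutes with $\alpha$.

Every element of $\cC$ commutes with $L^\infty(Y)$. Hence $\cC^G\subset L^\infty(Y)'\cap\Mt=L^\infty(Y)$. Since $H$ acts continuously on $\cC^G$, the elements fixed by some compact open subgroup are weakly dense in it. Conversely, $L^\infty(Y)^{\Lambda_U}\subset C_U$. Next, $\cC^H=(pMp)'\cap pPp=(M'\cap P)p$, and this is isomorphic to $M'\cap P$ because $M$ is a factor. By \eqref{eq:commutant}, we have equivariant identifications
\begin{equation}\label{eq:fixed}
\cC^G=L^\infty(W),\qquad\cC^H\cong L^\infty(Z).
\end{equation}
In particular, $G\times H$ acts ergodically on $\cC$.

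\medskip
\emph{Step 2: $\cC$ is abelian.} Define a $G$-equivariant unital $*$-homomorphism $\theta:C(\ol T)\to P$ by $\theta(\phi)(x,g)=\phi(g^{-1}o)$. Let $E_U:pPp\to C_U$ be the $\Tr$-preserving conditional expectation. By Proposition \ref{prop:finite}, $C_U$ has a centre-valued trace $\mathcal T_U$. By uniqueness, $E_U$ and $\mathcal T_U$ commute with $\alpha$. So
\[
\theta_U:C(\ol T)\to\cZ(C_U),\qquad\theta_U(\phi)=\mathcal T_U(E_U(p\,\theta(\phi)\,p)),
\]
is unital, positive and $G$-equivariant. Let $\theta_\infty$ be a pointwise weak$^*$ cluster point of the maps $\theta_U$ as $U$ decreases to the trivial group. Its values lie in $\cC$ and commute with every $C_U$.

Write $\cZ(\cC)=L^\infty(\Omega)$. Then $\theta_\infty$ corresponds to a $G$-equivariant map $\Omega\to\Prob(\ol T)$. By \eqref{eq:fixed}, Lemma \ref{lem:proper} applies and gives an equivariant map $\Omega\to G$. In other words, there is an equivariant normal unital embedding $L^\infty(G)\subset\cZ(\cC)$. By the imprimitivity theorem for actions on von Neumann algebras \cite[Section X.4]{Ta03}, an action with such a central copy of $L^\infty(G)$ is induced from the trivial subgroup. That is,
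\[
\cC\cong L^\infty(G)\mathbin{\ol\otimes}\cC^G=L^\infty(G\times W).
\]
Thus $\cC=L^\infty(\Omega)$, and the first condition of Definition \ref{def:coupling} holds.

\medskip
\emph{Step 3: the action of $H$.} Take a non-zero $Q_L$-$N$-subbimodule $\cH$ as in Lemma \ref{lem:frames}. Let $e\in C_L\cap\langle M,e_N\rangle$ be the projection onto $\cH$. By \eqref{eq:frames}, we have $\langle e\xi,\xi\rangle=\sum_s\|E_{Q_L}(\xi y_s^*)\|_2^2$ for all $\xi\in pL^2(M)$. Let $\lambda$ run through representatives of $\Lambda/\Lambda_L$. Since $L^2(\Mt)=\bigoplus_\lambda\ut_\lambda L^2(Q_L)$, we get
\[
\sum_\lambda\langle\ut_\lambda e\ut_\lambda^*\xi,\xi\rangle=\sum_s\sum_\lambda\|E_{Q_L}(\ut_\lambda^*\xi y_s^*)\|_2^2=\sum_s\|\xi y_s^*\|_2^2\le\Bigl(\sum_s\|y_s\|^2\Bigr)\|\xi\|_2^2 .
\]
So $\sum_\lambda\ut_\lambda e\ut_\lambda^*$ is bounded.

The projections $\ut_\lambda e\ut_\lambda^*$ correspond to an $H$-equivariant family of non-null subsets $\Omega_v\subset\Omega$, indexed by the vertices $v$ of $T'$. We have shown that $\{v\mid\omega\in\Omega_v\}$ is finite for almost every $\omega$. The uniform measure on this set defines an $H$-equivariant map from $\bigcup_v\Omega_v$ to $\Prob(\ol{T'})$. By \eqref{eq:fixed}, we can apply Lemma \ref{lem:proper} with $G$ and $H$ exchanged. As in Step 2, we obtain $L^\infty(\Omega)\cong L^\infty(H)\mathbin{\ol\otimes}\cC^H=L^\infty(H\times Z)$. So $\Omega$ is a coupling.
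\end{proof}

\section{A W$^*$-rigidity theorem for direct products}\label{sec:rigidity}

Assume that $M$ and $\Mt$ are stably isomorphic. Replacing $\Gamma\acts X$ by $\Gamma\times\ZZ/r\ZZ\acts X\times\ZZ/r\ZZ$ only changes the amenable factor $\Gamma_0$. It replaces $M$, $M_A$ and $M_{\Gamma(i,1)}$ by their matrix amplifications, and it does not affect the periodic quotients. So we may assume that $\Mt=pMp$. For the same reason, the intertwining relations proved below also hold with the roles of $\Gamma$ and $\Lambda$ exchanged. Put
\[
N_i=M_{\Gamma(i,1)},\qquad Q_j=\Mt_{\Lambda(j,1)} .
\]

Let $\cA_i$ be the family of subgroups $\Delta\le\Lambda$ such that $\Mt_\Delta$ is amenable relative to $N_i$. It contains all amenable subgroups and is closed under taking subgroups. It also has the following properties.

\medskip
(A1) It is closed under increasing unions. If $\Delta\in\cA_i$ is normal in $\Delta'$ with amenable quotient, then $\Delta'\in\cA_i$. Indeed, $\Lambda$ acts affinely on the weak$^*$ compact convex set of $L^\infty(Y)$-central states on $p\langle M,e_{N_i}\rangle p$ that restrict to the normalised trace on $pMp$. We have $\Delta\in\cA_i$ if and only if $\Delta$ has a fixed point in this set.

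\medskip
(A2) If $\Delta$ is normal in $\Lambda$ and $\Mt_\Delta z$ is amenable relative to $N_i$ for some non-zero projection $z\in L^\infty(Y)^\Delta$, then $\Delta\in\cA_i$. Indeed, the set of such projections is stable under $\Lambda$, under passing to subprojections and under orthogonal sums, and $\Lambda\acts Y$ is ergodic.

\medskip
(A3) We have $\Lambda\notin\cA_i$. Otherwise the factor $M$ would be amenable relative to $N_i$. Then $\Gamma_i/\langle a_i\rangle$ would carry an invariant mean, and $\Gamma_i$ would be amenable.

\begin{lemma}\label{lem:amenable}
For $J\subset\{1,\dots,l\}$, put $\Theta_J=\Lambda_0\times\prod_{j\in J}\Lambda_j\times\prod_{j\notin J}\langle b_j\rangle$. If $\Theta_J\in\cA_i$, then $\Mt_{\Theta_J}\prec^sN_i$.
\end{lemma}

\begin{proof}
For $r\ge1$, let $\Delta_r\le\Theta_J$ be obtained by replacing $\langle b_j\rangle$ by $\langle b_j^{r!}\rangle$ for all $j\notin J$. Let $\Pi_r$ be obtained by replacing it instead by the centraliser of $b_j^{r!}$ in $\Lambda_j$. Then $\Pi_r$ normalises $\Delta_r$. The groups $\Pi_r$ increase. By (T4), their union contains $\ker\delta\le\Lambda_j$ for every $j\notin J$, so it is normal in $\Lambda$ with abelian quotient.

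Suppose that $\Mt_{\Delta_r}\not\prec N_i$ for all $r$. Then Theorem \ref{thm:vaes} gives $\Pi_r\in\cA_i$ for all $r$. By (A1) we get $\Lambda\in\cA_i$, contradicting (A3). So $\Mt_{\Delta_r}\prec N_i$ for some $r$, and Lemma \ref{lem:span} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:matching}
We have $k=l$, and there is $\sigma\in\Sym(k)$ such that $Q_{\sigma(i)}\prec^sN_i$ and $N_i\prec^sQ_{\sigma(i)}$ for all $i$.
\end{proposition}

\begin{proof}
The group $B=\Theta_\emptyset$ is amenable. By Lemma \ref{lem:amenable} and \eqref{eq:intersection}, we get $\Mt_B\prec^sM_A$. By symmetry, $M_A\prec^s\Mt_B$.

Fix $j$, and consider the amenable algebra $D=\Mt_{\langle s_j\rangle}$. The powers of $s_j$ leave every finite union of translates of $B$, so $D\not\prec\Mt_B$. By transitivity, $D\not\prec^sM_A$. By \eqref{eq:intersection}, there is $i$ with $D\not\prec^sN_i$. Hence $Dz\not\prec N_i$ for some non-zero projection $z\in\Mt$ commuting with the normaliser of $D$.

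This normaliser generates an algebra containing $\Mt_{\Lambda(j,0)}$. So $z\in L^\infty(Y)^{\Lambda(j,0)}$, and Theorem \ref{thm:vaes} applied to $Dz$ shows that $\Mt_{\Lambda(j,0)}z$ is amenable relative to $N_i$. By (A2) we have $\Lambda(j,0)\in\cA_i$, and then $\Lambda(j,1)\in\cA_i$ by (A1). Lemma \ref{lem:amenable} gives $Q_j\prec^sN_i$.

We have found a map $j\mapsto\sigma'(j)$ with $Q_j\prec^sN_{\sigma'(j)}$. By symmetry, there is a map $i\mapsto\sigma(i)$ with $N_i\prec^sQ_{\sigma(i)}$. For $j\ne j'$ we have $Q_j\not\prec Q_{j'}$, as witnessed by the powers of $s_{j'}\in\Lambda(j,1)$. Likewise $N_i\not\prec N_{i'}$ for $i\ne i'$. By transitivity, $\sigma$ and $\sigma'$ are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:D} and \ref{thm:A}]
Theorem \ref{thm:D} follows from Proposition \ref{prop:matching} and Theorem \ref{thm:construction}. The ergodic components of $\Gamma(i,1)\acts X$ are those of $K\acts Z_i$, and similarly for $\Lambda(j,1)\acts Y$. If $\Gamma(i,m_i)\acts X$ is ergodic, then so is $\langle a_i^{m_i}\rangle\acts Z_i$. Hence Theorem \ref{thm:A} follows from Theorems \ref{thm:D} and \ref{thm:couplings}.
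\end{proof}

\section{Optimality and the measure equivalence classification}\label{sec:optimal}

\begin{proposition}\label{prop:sign}
For every $n\ge2$, the groups $\Gamma_+=\BS(n,n)$ and $\Gamma_-=\BS(-n,n)$ admit orbit equivalent free pmp actions such that $\langle a\rangle$ is weakly mixing in both.
\end{proposition}

\begin{proof}
Both groups have the quotient $G=\Gamma_\pm/\langle a^n\rangle=\ZZ/n\ZZ*\ZZ$. Write $\gamma\mapsto\ol\gamma$ for the quotient maps. Define $\chi_\pm:\Gamma_\pm\to D_\infty=\ZZ\rtimes\{\pm1\}$ by $\chi_\pm(a)=(1,1)$ and $\chi_\pm(t)=(0,\pm1)$. Modulo $n\ZZ$, both homomorphisms descend to $G$. Let $\pi:G\to F$ be the resulting surjection onto a subgroup $F$ of the finite group $(D_\infty/n\ZZ)^2$.

Let $E_\pm$ be the image of $\Gamma_\pm$ in $D_\infty\times F$ under $\gamma\mapsto(\chi_\pm(\gamma),\pi(\ol\gamma))$. The kernel of $E_\pm\to F$ is infinite cyclic and generated by the image of $a^n$. Thus $E_\pm$ is amenable, and $\Gamma_\pm$ is the fibre product $E_\pm\times_FG$.

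Take Bernoulli actions of $E_+$ and $E_-$. Their orbit equivalence relations are hyperfinite \cite{OW80}. They carry cocycles $c_\pm$ onto $F$ whose kernels are ergodic. By \cite{GS87}, an ergodic hyperfinite type II$_1$ relation has, up to isomorphism and cohomology, only one cocycle with ergodic skew product into a given amenable group. So we may identify the two relations with one relation $\cR$ on a space $X_0$, in such a way that $c_+(x,y)=\phi(x)c_-(x,y)\phi(y)^{-1}$ for some $\phi:X_0\to F$. Since the kernel of $c_-$ is ergodic, there is $\psi\in[\cR]$ with $c_-(\psi(x),x)=\phi(x)$. Changing the identification by $\psi$, we get $c_+=c_-=c$.

Let $\Gamma_\pm$ act on $X_0$ through $E_\pm$. The map $(\gamma,x)\mapsto((\gamma x,x),\ol\gamma)$ identifies both transformation groupoids with $\{(r,g)\in\cR\times G\mid c(r)=\pi(g)\}$. Hence there is a cocycle $w:\Gamma_-\times X_0\to\Gamma_+$, bijective in the first variable, with $w(\gamma,x)x=\gamma x$ and $\ol{w(\gamma,x)}=\ol\gamma$.

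Let $\Gamma_+\acts Y_0$ be a Bernoulli action. On $X_0\times Y_0$, let $\Gamma_+$ act diagonally and let $\Gamma_-$ act by $\gamma(x,y)=(\gamma x,w(\gamma,x)y)$. These actions are free and have the same orbits. The element $a\in\Gamma_+$ is mixing.

The same formulae define actions on $X_0\times Y_0\times Y_0$. There the two subgroups $\langle a^n\rangle$ have the same orbits, so both are ergodic. Let $\xi$ be an eigenfunction of $a^n\in\Gamma_-$ on $X_0\times Y_0$. Then $\xi(x,y)\ol{\xi(x,y')}$ is invariant, hence constant, so $\xi$ depends only on $x$. As $a^n$ is mixing on $X_0$, the function $\xi$ is constant. Thus $a\in\Gamma_-$ is weakly mixing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) All non-amenable unimodular Baumslag-Solitar groups are commensurable with $\FF_2\times\ZZ$. All non-amenable non-unimodular ones are measure equivalent by \cite{GPTTW26}. Measure equivalence passes to direct products.

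(2) Identify finite index subgroups of $\Gamma$ and $\Lambda$, and induce a Bernoulli action of this common subgroup to $\Gamma$ and to $\Lambda$. The two actions are SOE, and every infinite subgroup has finitely many ergodic components.

(3) Take the product of the actions given by Proposition \ref{prop:sign} when $m_i=-p_i$, and of Bernoulli actions when $m_i=p_i$.
\end{proof}

\begin{remark}\label{rem:example}
In Theorem \ref{thm:A}(3), ergodicity of $\Gamma(i,1)$ alone is not sufficient. The homomorphism $\BS(3,3)\to\ZZ/3\ZZ$ given by $a\mapsto1$ and $t\mapsto0$ has kernel $\langle a^3\rangle\times\FF_3$. This group also has finite index in $\BS(2,2)$. Inducing one of its Bernoulli actions gives SOE actions of $\BS(3,3)$ and $\BS(2,2)$, and $\langle a\rangle$ is ergodic in the first one.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The implication (1)$\Rightarrow$(2) is standard \cite{Fu99}. If (2) holds, then either both products are amenable or neither is. In the second case, collect the amenable factors in $\Gamma_0$ and $\Lambda_0$ and apply Theorem \ref{thm:A}(1). This proves (2)$\Rightarrow$(3).

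Assume (3). All infinite amenable groups are measure equivalent \cite{OW80}, and $\BS(m,n)\times\ZZ$ is measure equivalent to $\BS(m,n)$ \cite{Ki15}. So either both products are amenable, or we may discard the amenable factors and apply Theorem \ref{thm:B}(1). In both cases we obtain (1).
\end{proof}

\end{document}
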